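\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Uncertainty Penalties and the Denoising--Factorization Transition in Matrices of Growing Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matrix $XX^\top$ is observed in Gaussian noise, where $X$ is $N\times M$ with IID entries.
To a receiver that wants one column of $X$, the other columns act as the paths of an unknown channel.
We show that the penalty for not knowing them vanishes whenever $M/N\to0$, which proves the conjectured rank-one formula for the mutual information at every sub-linear rank.
For linear rank and bounded entries we prove the existence of the denoising--factorization transition that was predicted from simulations.
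Below a positive signal-to-noise threshold, the mutual information equals that of a Gaussian factor and a spectral estimator is optimal; above it both statements fail.
For all but countably many ratios $M/N$, this is exactly the threshold where the columns of $X$ can first be estimated.
It is finite for finite alphabets, and it tends to the rank-one threshold as the ratio tends to zero.
\end{abstract}

\section{Introduction}

This work concerns the estimation of a factored matrix whose rank grows with its size.
The observation is
\begin{equation}
Y=\sqrt{\lambda/N}\,XX^\top+Z, \label{eq:model}
\end{equation}
where $X$ is an $N\times M$ matrix with IID entries from a prior $P$, and $Z$ is symmetric Gaussian noise.
For $M=1$ the limit of the mutual information was established by {\em Barbier et al.}~\cite{bdm} and by {\em Lelarge \& Miolane}~\cite{lm}, who also treat any fixed rank.

When the rank grows but $M/N\to0$, {\em Pourkamali, Barbier \& Macris}~\cite{pbm} conjectured that the information per column is the same as at rank one.
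{\em Reeves}~\cite{reeves} obtained a matrix variational formula for slowly growing ranks, and {\em Barbier, Ko \& Rahman}~\cite{bkr} proved the rank-one formula for slowly growing ranks under hypotheses on the prior.
Neither result goes beyond a small power of $N$.
The spherical integrals of {\em Husson \& Ko}~\cite{hk} reach sub-linear ranks for rotationally invariant signals.

When $M/N\to\alpha>0$, the Gaussian prior is well understood~\cite{mkmz,pbm,mtmkz}.
Its optimal estimator keeps the eigenvectors of $Y$ and shrinks the eigenvalues, as proposed by {\em Bun et al.}~\cite{babp}.
Other priors have been studied mainly by the methods of statistical physics~\cite{sk,bm}.
{\em Semerjian}~\cite{sem} found evidence from low-degree polynomial estimators that the Gaussian answer is universal.
{\em Barbier, Camilli, Ko \& Okajima}~\cite{bcko} proposed, on the basis of simulations and mean-field theory, that there are two phases.
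In a {\em denoising} phase the Gaussian answer holds and $X$ cannot be estimated.
In a {\em factorization} phase the Gaussian answer fails and $X$ can be estimated.
We know of no earlier proof that the denoising phase exists for any non-Gaussian IID prior.

Our approach comes from the analysis of wideband multipath channels by {\em Porrat, Tse \& Nacu}~\cite{ptn}.
They write the data rate as that of a receiver who knows the channel, less an uncertainty penalty, and bound the penalty by counting the unknown parameters.
A sub-linear number of path gains costs nothing in the limit, while a linear number does.
Here the message is one column of $X$ and the channel consists of the other columns.
This channel has about $NM$ parameters, but a candidate column interacts with it only through $M$ inner products.
These play the role of path gains, and their number should be compared with the $N$ entries of the message.

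We obtain three results.
The rank-one formula holds for all $M=o(N)$ and all centered priors with a finite fourth moment.
At linear rank, for bounded priors, the Gaussian answer holds on an interval of signal-to-noise ratios (SNRs) and fails beyond it.
The end of this interval is the factorization threshold, except possibly at countably many values of $\alpha$, and it is never below the rank-one threshold.

Several tools are borrowed.
Covering the vector of inner products by a net is familiar from Hopfield models with few patterns; see~\cite{st} for that regime.
The entropy power inequality is used as in blind deconvolution~\cite{don}.
Lemma~\ref{lem:cont} is a form of the Wasserstein continuity of entropy~\cite{pw}.
At linear rank we use a variant of the zero-bias transform~\cite{gr} and the stochastic localization of {\em Eldan}~\cite{eld}.
The main new step combines the last two to bound the departure from rotation invariance by the column overlap (Proposition~\ref{prop:univ}).

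Section~\ref{sec:model} sets up the model, Section~\ref{sec:summary} states the theorems and Section~\ref{sec:disc} interprets them.
Section~\ref{sec:pen} develops the two penalties.
Sub-linear ranks are treated in Section~\ref{sec:sub} and linear ranks in Section~\ref{sec:lin}.

\section{Observation Model and Known Limits}
\label{sec:model}

A {\em prior} is a law on $\mathbb R$ with mean zero, variance one and a finite fourth moment.
It is {\em bounded} if it is supported in some $[-K,K]$.
The standard Gaussian prior is denoted by $G$.
The columns of $X$ are $X_1,\dots,X_M$, and $S=\sqrt{\lambda/N}\,XX^\top$.
The noise has independent entries $Z_{ij}\sim N(0,1)$ for $i<j$ and $Z_{ii}\sim N(0,2)$.

We give symmetric matrices the inner product $\langle A,B\rangle=\frac12\tr AB$ and the norm $|A|=\langle A,A\rangle^{1/2}$.
Then $Z$ is a standard Gaussian vector, whose law we call $\gamma$.
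The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $[A,B]=AB-BA$.
The quadratic Wasserstein distance is $W_2$.
Logarithms are natural, and $C,c$ are positive constants independent of $N$.

\subsection{Figures of Merit}

Define
\[
I_P=\frac{I(X;Y)}{NM},\qquad
\mmse_P=\frac{\E\|XX^\top-\E[XX^\top|Y]\|_F^2}{N^2M}.
\]
By~\cite{gsv}, $I_P$ is concave in $\lambda$ with derivative $\mmse_P/4$.

An estimator $f$ is {\em spectral} if $f(UYU^\top)=Uf(Y)U^\top$ for all $U\in SO(N)$.
For $N\ge3$ such an estimator commutes with $Y$, as is seen by reversing pairs of eigenvectors.
The least error of a spectral estimator, normalized as above, is $\mmse_P^{\rm sp}$.

To measure factorization, draw $X'$ from the posterior given $Y$, conditionally independently of $X$, and put
\[
R=\frac{X^\top X'}{N},\qquad
\omega(\lambda)=\frac1M\,\E\sum_{k,l}R_{kl}^4
=\frac{1}{MN^4}\,\E\Big\|\E\Big[\sum_kX_k^{\otimes4}\Big|Y\Big]\Big\|_F^2 .
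\]
The last expression shows that $\omega$ is nondecreasing in $\lambda$.
With the Cauchy--Schwarz inequality, it also shows that any estimate $\hat X$ with $\|\hat X\|\le C\sqrt N$ obeys
$M^{-1}\E\sum_{k,l}(X_k^\top\hat X_l/N)^4\le C'\sqrt\omega$.
So if $\omega\to0$, no such estimate is correlated with a positive fraction of the columns, in any order and with any signs.
If $\omega\not\to0$, then $X'$ is so correlated with non-vanishing probability.
For $M=\lfloor\alpha N\rfloor$ the {\em factorization threshold} is
\[
\lambda_f(\alpha)=\sup\{\lambda:\ \omega(\lambda)\to0\text{ as }N\to\infty\}.
\]

\subsection{Known Limits}

{\em Rank one}~\cite{lm}.
Let $\psi_P(r)=r/2-I(x;\sqrt r\,x+z)$, with independent $x\sim P$ and $z\sim G$.
For $M=1$,
\begin{equation}
I_P\to i_P(\lambda)=\frac\lambda4-F_P(\lambda),\qquad
F_P(\lambda)=\sup_{r\ge0}\Big\{\psi_P(r)-\frac{r^2}{4\lambda}\Big\}. \label{eq:rankone}
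\end{equation}
The diagonal of $Y$, omitted in~\cite{lm}, changes $I(X;Y)$ by $O(1)$.
The function $F_P$ is continuous and nondecreasing.
The rank-one threshold is $\lambda_c=\sup\{\lambda:F_P(\lambda)=0\}$.
It is positive for bounded priors, because $\psi_P(r)\le\log\E e^{rxx'}\le r^2K^4/2$ for independent $x,x'\sim P$.

{\em Gaussian prior at linear rank}~\cite{pbm,mtmkz}.
Let $M/N\to\alpha>0$, and let $\mu$ be the limiting spectral density of $Y/\sqrt N$.
Then
\begin{equation}
I_G\to j(\alpha,\lambda)=\frac1\alpha\Big(\frac18+\frac12\iint\log|s-t|\,\mu(s)\mu(t)\,ds\,dt\Big). \label{eq:j}
\end{equation}
This limit is differentiable in $\lambda>0$, with
\[
m(\alpha,\lambda)\equiv4\,\partial_\lambda j=\frac1{\alpha\lambda}\Big(1-\frac{4\pi^2}3\int\mu(s)^3ds\Big).
\]

{\em Concentration}~\cite{ver,agz}.
For a bounded prior, each of the bounds
\begin{equation}
\|X\|\le\sqrt N+C(\sqrt M+t),\qquad \|Z\|\le C(\sqrt N+t) \label{eq:norms}
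\end{equation}
fails with probability at most $2e^{-t^2}$.
Haar measure on $SO(n)$, with the Frobenius metric, satisfies
\begin{equation}
\E[g\log g]\le\frac Cn\,\E\big[g\,\|\nabla\log g\|_F^2\big] \label{eq:lsi}
\end{equation}
for smooth $g>0$ with $\E g=1$.
Hence a $1$-Lipschitz function on $SO(n)$ exceeds its mean by $t$ with probability at most $e^{-cnt^2}$.

\section{Summary of the Results}
\label{sec:summary}

A sub-linear number of columns do not interfere with each other, and a linear number do.

\begin{Theorem}\label{th:sub}
For every prior and every $\lambda>0$, if $M/N\to0$ then $I_P\to i_P(\lambda)$.
Moreover $\mmse_P\to4i_P'(\lambda)$ wherever the derivative exists.

{\em Converse:} If $M/N\to\alpha>0$ and $0<\lambda\le\lambda_c$, then $\limsup I_P<i_P(\lambda)$.
\end{Theorem}

Section~\ref{sec:sub} contains the proof.
In the next two theorems $P$ is bounded and $M=\lfloor\alpha N\rfloor$.

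\begin{Theorem}\label{th:lin}
For every $\lambda>0$, $\mmse_P^{\rm sp}\to m(\alpha,\lambda)$.
There is a threshold $\lambda_d(\alpha)\in[\lambda_c,\infty]$ such that for $0<\lambda<\lambda_d(\alpha)$,
\[
I_P\to j(\alpha,\lambda)\qquad\text{and}\qquad\mmse_P\to m(\alpha,\lambda).
\]

{\em Converse:} For every $\lambda>\lambda_d(\alpha)$, we have $\liminf I_P<j(\alpha,\lambda)$ and $\liminf\mmse_P<m(\alpha,\lambda)$.
\end{Theorem}

\begin{Theorem}\label{th:same}
{\em Part 1:} For all $0<\alpha'<\alpha$,
\begin{equation}
\alpha'\lambda_d(\alpha')\le\alpha\lambda_f(\alpha)\le\alpha\lambda_d(\alpha). \label{eq:sandwich}
\end{equation}
In particular, $\lambda_d(\alpha)=\lambda_f(\alpha)$ for all but countably many $\alpha$.

{\em Part 2:} For every $\alpha$, $\lambda_f(\alpha)\ge\lambda_c$.
Both thresholds tend to $\lambda_c$ as $\alpha\to0$.
If $P$ has finite support, both are finite for every $\alpha$.
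\end{Theorem}

Both theorems are proved in Section~\ref{sec:lin}.

\section{Discussion}
\label{sec:disc}

\subsection{The Binary Prior}

For uniform $\pm1$ entries, $2\psi_P'(r)=\E\tanh(r+\sqrt r z)\le r$, with equality to first order at $r=0$.
Thus $\lambda_c=1$.
At every linear rank and every $\lambda<1$, the limits of the information and of the error are therefore $j$ and $m$.
Each off-diagonal entry of $Y$ has SNR $\alpha\lambda$, so for large $\alpha$ this range includes accurate observations.
The transition occurs no later than the SNR where $j$ reaches $\log2$.

\subsection{Why the Two Thresholds Meet}

A non-Gaussian prior singles out the coordinate basis, and the data may or may not reveal that basis.
If the columns can be estimated, a new row of $Y$ can be projected on the estimates, and the projections are visibly non-Gaussian.
If they cannot, the influence of each entry of $X$ is spread over directions unknown to the receiver.
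Only the variance of the entry then survives.

\section{Uncertainty Penalties}
\label{sec:pen}

\subsection{Unknown Columns}

Let $X_{-1}$ denote the columns other than the first.
The decomposition of~\cite{ptn} reads
\[
I(X_1;Y)=I(X_1;Y|X_{-1})-I(X_1;X_{-1}|Y).
\]
The first term on the right is the information in the rank-one model, and the second is the penalty.
By the chain rule and the independence of the columns,
\begin{equation}
\frac1N I(X_1;Y)\le I_P\le\frac1N I(X_1;Y|X_{-1}). \label{eq:genie}
\end{equation}
The following lemma lets us change the law of the signal.

\begin{Lemma}\label{lem:cont}
Let $S_t$ be a polynomial in $t$ whose coefficients are square-integrable random symmetric matrices, independent of $Z$.
Then $I(S_t;S_t+Z)$ is absolutely continuous in $t$, with derivative $\E\langle\dot S_t,\E[Z|S_t+Z]\rangle$.
Consequently, priors $P,P'$ with fourth moments at most $B$ satisfy, for all $N$ and $M$,
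\begin{equation}
|I_P-I_{P'}|\le C\sqrt\lambda\,B^{1/4}\,W_2(P,P'). \label{eq:lip}
\end{equation}
\end{Lemma}

\begin{IEEEproof}
The information equals $-\E\log\E''\exp(\frac12|Z|^2-\frac12|S_t+Z-S_t''|^2)$, where $\E''$ averages over an independent copy $S''$.
Differentiation gives $\E\langle Z',\dot S_t-\dot S'_t\rangle$, where $(S',Z')$ is a second draw from the posterior given $S_t+Z$.
The integrand is bounded in $L^1$, which justifies the exchange of derivative and expectation.
Since $(S',Z')$ has the law of $(S,Z)$, the term $\E\langle Z',\dot S'_t\rangle$ is zero.

For~(\ref{eq:lip}), interpolate linearly between entrywise optimal couplings of the two factors.
With $\hat Z=\E[Z|S_t+Z]$, the derivative is $\sqrt{\lambda/N}\sum_k\E[\dot X_k^\top\hat ZX_k]$.
Apply H\"older's inequality with $\E|\dot X_k|^2=NW_2^2$, $\E|X_k|^4\le BN^2$ and $\E\|\hat Z\|^4\le\E\|Z\|^4\le CN^2$.
\end{IEEEproof}

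\subsection{Unknown Basis}

Let $U$ be Haar distributed on $SO(N)$, independently of $(X,Z)$.
Let $p$ and $\tilde p$ be the densities of $Y$ and $UYU^\top$.
Since $\tilde p$ is rotation invariant,
\[
\Gamma(\lambda)\equiv I(U;UYU^\top)=h(UYU^\top)-h(Y)=D(p\|\tilde p).
\]
The matrix $UYU^\top$ is an observation of $USU^\top$ in independent noise of law $\gamma$.
We call this the {\em rotated model}.
Data processing shows that $\Gamma$ is nondecreasing in $\lambda$.
Write $\hat S(y)=\E[S|Y=y]$ and $\Omega(y)=[y,\hat S(y)]$, an antisymmetric matrix.

\begin{Lemma}\label{lem:rot}
If $P$ is bounded and $M/N\to\alpha>0$, then
\begin{align}
I_G-I_P&=\Gamma/(NM)+o(1), \label{eq:gap}\\
\Gamma&\le CJ/N,\qquad J\equiv\E\|\Omega(Y)\|_F^2. \label{eq:fisher}
\end{align}
\end{Lemma}

\begin{IEEEproof}
The information between signal and output in the rotated model is $NMI_P+\Gamma$.
Its signal, like the signal of the Gaussian prior, has Haar eigenvectors independent of its eigenvalues.
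Couple the two by using the same eigenvectors and ordering the eigenvalues.
Under both priors the spectrum of $XX^\top/N$ converges to the Marchenko--Pastur law, together with its second moment.
The mean square distance between the signals is therefore $o(N^2)$.
As $\E|Z|^2=O(N^2)$, Lemma~\ref{lem:cont} along the segment between them gives~(\ref{eq:gap}).

For fixed $y$, the function $g(U)=p(UyU^\top)/\tilde p(y)$ has Haar mean one.
We have $\nabla\log p(y)=\hat S(y)-y$.
So for antisymmetric $\Psi$, the derivative of $\log p(e^{t\Psi}ye^{-t\Psi})$ at $t=0$ is $\frac12\tr(\Psi\Omega(y))$.
Thus $\|\nabla\log g\|_F=\frac12\|\Omega(UyU^\top)\|_F$.
Averaging~(\ref{eq:lsi}) over $y\sim\tilde p$ gives~(\ref{eq:fisher}).
\end{IEEEproof}

\section{Sub-Linear Rank Bounds}
\label{sec:sub}

\subsection{When is the Rank-One Limit Attained?}

{\em Theorem~\ref{th:sub}, direct part:} $I_P\to i_P(\lambda)$ if $M/N\to0$.

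The upper bound is~(\ref{eq:genie}) together with~(\ref{eq:rankone}).
The lower bound rests on the following estimate.

\begin{Proposition}\label{prop:net}
Let $P$ be bounded, $M/N\to0$, $0<\epsilon<1$ and $\kappa=(1-\epsilon^2/2)^{-2}$.
Then
\[
\frac1NI(X_1;Y)\ge\frac\lambda4-F_P(\kappa^2\lambda)-C\sqrt{\frac MN\log\frac3\epsilon}-o(1).
\]
\end{Proposition}

{\em Discussion of Proposition~\ref{prop:net}:}
The square root is the price of searching over $M$ unknown gains at resolution $\epsilon$.
Letting $N\to\infty$ and then $\epsilon\to0$ proves the theorem for bounded priors.
Any prior can be approximated in $L^4$ by bounded ones, through truncation, centering and rescaling.
So~(\ref{eq:lip}), used at rank $M$ and at rank one, extends the limit to all priors.
The error converges because derivatives of convergent concave functions converge wherever the limit is differentiable.

{\em Proof of Proposition~\ref{prop:net}:}
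We analyze a receiver that behaves as if the rank were one.
For $x$ with IID entries from $P$, let
\[
H(x,y)=\frac12\sqrt{\frac\lambda N}\,x^\top yx-\frac{\lambda|x|^4}{4N},\qquad L(y)=\E_xe^{H(x,y)}.
\]
Replacing the true posterior of $X_1$ by the law of density $e^H/L$ relative to the prior gives
\begin{equation}
I(X_1;Y)\ge\E H(X_1,Y)-\E\log L(Y)\ge\frac{\lambda N}4-\E\log L(Y). \label{eq:mis}
\end{equation}

Take an $\epsilon$-net $\mathcal N$ of the unit sphere of $\mathbb R^M$ with at most $(3/\epsilon)^M$ points.
For each $x$, some $a\in\mathcal N$ satisfies $|X^\top x|^2\le\kappa(x^\top Xa)^2$.
Hence
\begin{equation}
L(Y)\le\sum_{a\in\mathcal N}L(Y_a),\qquad Y_a=\kappa\sqrt{\lambda/N}\,(Xa)(Xa)^\top+Z. \label{eq:net}
\end{equation}
Each $Y_a$ is a rank-one observation at SNR $\kappa^2\lambda$.
Its prior $P_a$ is the law of $\sum_ka_kx_k$, with independent $x_k\sim P$.

The entropy power inequality in the form of~\cite{lieb} states that $h(\sum a_k\xi_k)\ge\sum a_k^2h(\xi_k)$ for independent $\xi_k$ and a unit vector $a$.
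With $\xi_k=\sqrt r\,x_k+z_k$ it gives $\psi_{P_a}\le\psi_P$, and so $F_{P_a}\le F_P$.
The laws $P_a$, over all unit vectors of all lengths, have uniformly bounded fourth moments.
They form a totally bounded set in $W_2$, so by~(\ref{eq:lip}) the limit~(\ref{eq:rankone}) is uniform over them.
Since $L$ is a probability density with respect to $\gamma$,
\begin{equation}
\E\log L(Y_a)\le D(Y_a\|\gamma)=\frac{\kappa^2\lambda\,\E|Xa|^4}{4N}-I(Xa;Y_a)
\le NF_P(\kappa^2\lambda)+o(N), \label{eq:onea}
\end{equation}
uniformly in $a$.

It remains to maximize over the net.
Let $f_a$ be $\log L(Y_a)$ with $(x^\top Xa)^2$ replaced by its minimum with $(2KN)^2$.
Then $f_a\le\log L(Y_a)$, with equality when $\|X\|\le2\sqrt N$.
By~(\ref{eq:norms}) this fails with probability at most $2e^{-cN}$, and the difference is always at most a power of $N$.

The function $f_a$ is $C\sqrt N$-Lipschitz in $Z$.
It is also $C$-Lipschitz in each of the $N$ coordinates of $Xa$, which are independent and uniformly sub-Gaussian.
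Gaussian concentration and a martingale over these coordinates give $\E e^{s(f_a-\E f_a)}\le e^{CNs^2}$.
Therefore
\[
\E\max_af_a\le\max_a\E f_a+C\sqrt{N\log|\mathcal N|}.
\]
Combining this with (\ref{eq:mis})--(\ref{eq:onea}) and $\log|\mathcal N|=o(N)$ proves the proposition.\hfill$\blacksquare$

\subsection{When is the Rank-One Limit Not Attained?}

{\em Converse to Theorem~\ref{th:sub}:} $\limsup I_P<i_P(\lambda)$ if $M/N\to\alpha>0$ and $0<\lambda\le\lambda_c$.

\begin{IEEEproof}
An off-diagonal entry of $S$ has variance $\lambda M/N$, and a diagonal entry has bounded variance.
Bound the entropy of each entry of $Y$ by that of a Gaussian.
This gives $\limsup I_P\le\log(1+\alpha\lambda)/(4\alpha)<\lambda/4=i_P(\lambda)$.
\end{IEEEproof}

\section{Linear Rank Bounds}
\label{sec:lin}

In this section $P$ is bounded and $M=\lfloor\alpha N\rfloor$.
Let $\mathcal A$ be the event that $\|X\|$ and $\|Z\|$ are at most $C\sqrt N$.
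Its complement has probability $O(e^{-cN})$.
The quantities restricted to $\mathcal A$ below have second moments polynomial in $N$, so the restriction changes their means by $o(1)$.

Define the {\em denoising threshold} by
\[
\lambda_d(\alpha)=\sup\{\lambda:\ \Gamma(\lambda)=o(N^2)\}.
\]

{\em Proof of Theorem~\ref{th:lin}, apart from $\lambda_d\ge\lambda_c$:}
A spectral estimator has the same error in the original and rotated models.
The posterior mean $\hat S^{\rm sp}$ of the rotated model is spectral.
So $\mmse_P^{\rm sp}$ is the least error in the rotated model.
By~(\ref{eq:gap}) and~(\ref{eq:j}), the normalized information of that model tends to $j$, and concavity gives $\mmse_P^{\rm sp}\to m$.

For $\lambda<\lambda_d$, (\ref{eq:gap}) and the monotonicity of $\Gamma$ give $I_P\to j$.
Concavity then gives $\mmse_P\to m$.

For $\lambda>\lambda_d$ we have $\limsup\Gamma/N^2>0$, so $\liminf I_P<j$.
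Since $\hat S^{\rm sp}$ commutes with $Y$, we also have $\Omega=[Y,\hat S-\hat S^{\rm sp}]$.
Then~(\ref{eq:fisher}) gives
\[
\Gamma\le C\,\E|\hat S-\hat S^{\rm sp}|^2+o(1)=\tfrac12C\lambda NM(\mmse_P^{\rm sp}-\mmse_P)+o(1).
\]
Hence $\liminf\mmse_P<m$.\hfill$\blacksquare$

The remaining inequality $\lambda_d\ge\lambda_c$ is part of Theorem~\ref{th:same}, which we now prove.

\subsection{When is the Gaussian Limit Attained?}

{\em Theorem~\ref{th:same} Part 1, right inequality:} $\lambda_f(\alpha)\le\lambda_d(\alpha)$.

\begin{Proposition}\label{prop:univ}
For every $\lambda_1>0$ there is a constant $C$ such that
\[
\int_0^{\lambda_1}J(\lambda)\,d\lambda\le CN^3\big(\omega(\lambda_1)^{1/8}+N^{-1/4}\big).
\]
\end{Proposition}

{\em Discussion of Proposition~\ref{prop:univ}:}
If $\lambda<\lambda_1<\lambda_f$, then~(\ref{eq:fisher}) and monotonicity give $(\lambda_1-\lambda)\Gamma(\lambda)=o(N^2)$, as required.
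The proof expresses $J$ through the third central moments of the posterior, paired with directions determined by the columns.
These moments are controlled on average over the SNR.
The posterior mean of the directions is small when the columns cannot be estimated.

We use two lemmas that are proved in the appendix.

\begin{Lemma}\label{lem:stein}
Let $x\sim P$ be independent of $Z$, and let $w$ be a fixed symmetric matrix.
There is a function $b$ with $|b|\le2K(1+2K^2)e^{K^2|w|^2/2}$ such that
\[
\E\big[(\langle Z,w\rangle-x)f(xw+Z)\big]=\E\big[b(\langle xw+Z,w\rangle)\,\partial_w^2f(xw+Z)\big]
\]
for every smooth $f$ whose derivatives have polynomial growth.
\end{Lemma}

Let $A$ be the posterior covariance operator of the vector $XX^\top/\sqrt N$, and let $T$ be its third central moment tensor.
Both are functions of $Y$.
Write $\nu_a$ for the eigenvalues of $\Lambda=I+A$, and express tensors in a corresponding orthonormal eigenbasis.
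Put $\pi_{ab}=\nu_a\sqrt{\nu_b}+\nu_b\sqrt{\nu_a}$.
The Hilbert--Schmidt norm is $\|\cdot\|_\HS$.

\begin{Lemma}\label{lem:loc}
$\displaystyle\int_0^\infty\E\Big[\|A\|_\HS^2+\sum_{a,b,c}\frac{T_{abc}^2}{\pi_{ab}}\Big]d\lambda\le CN^2.$
\end{Lemma}

{\em Proof of Proposition~\ref{prop:univ}:}
All constants are uniform over $\lambda\le\lambda_1$.

{\em Expansion over the Entries:}
We have $\Omega=\E[\,[Z,S]\,|Y]$, so $J=\E\tr(\Omega^\top[Z,S])=2\,\E\tr(\Omega^\top ZS)$.
Antisymmetry also gives $\tr(X^\top\Omega X)=0$.
Therefore
\begin{equation}
\frac J2=\sum_{i,k}\E\Big[\Big(\sqrt{\lambda/N}\,(ZX)_{ik}-X_{ik}\Big)(\Omega X)_{ik}\Big]. \label{eq:J}
\end{equation}

{\em Two Derivatives:}
Fix an index $q=(i,k)$.
Let $x=X_{ik}$, let $e_i$ be the $i$th coordinate vector, and put
\[
u_q=X_k-xe_i,\qquad w_q=\sqrt{\lambda/N}\,(e_iu_q^\top+u_qe_i^\top),\qquad \theta=\sqrt{\lambda/N}\,x^2.
\]
Then $|w_q|^2\le\lambda K^2$ and $Y=S^0+xw_q+\theta e_ie_i^\top+Z$, where $S^0$ and $w_q$ depend only on the other entries of $X$.
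Since $\Omega_{ii}=0$, we have $(\Omega X)_{ik}=e_i^\top\Omega u_q$.

Condition on the other entries and apply Lemma~\ref{lem:stein} to $f(y)=e_i^\top\Omega(S^0+y)u_q$.
Then restore the term $\theta e_ie_i^\top$ on both sides by shifting $Z_{ii}$, which does not affect $\langle Z,w_q\rangle$.
The shift introduces the density $\rho_q=\exp(-\theta Z_{ii}/2-\theta^2/4)$, and yields
\[
\E\big[\rho_q(\langle Z,w_q\rangle-x)(\Omega X)_{ik}\big]=\E\big[\beta_q\,e_i^\top\partial_{w_q}^2\Omega(Y)\,u_q\big].
\]
Here $\beta_q=\rho_qb$ is a function of $(X,Z)$, and $|\beta_q|\le C$ on $\mathcal A$.

The weight $\rho_q(\langle Z,w_q\rangle-x)$ differs from the weight in~(\ref{eq:J}) by $O(N^{-1/2})$ in $L^2$.
Moreover $\E\|\Omega X\|_F^2\le CN^2\,\E\|S\|_F^2+o(1)\le CN^4$.
By the Cauchy--Schwarz inequality, the total error over the $NM$ indices is $O(N^{5/2})$.

Differentiating the posterior mean gives $\partial_w\hat S=\lambda Aw$ and $\partial_w^2\hat S=\lambda^{3/2}T(w,w,\cdot)$.
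We arrive at
\begin{equation}
\frac J2=\E\,\mathbf 1_{\mathcal A}\sum_q\beta_q\,e_i^\top\Big(2\lambda[w_q,Aw_q]+\lambda^{3/2}[Y,T(w_q,w_q,\cdot)]\Big)u_q+O(N^{5/2}). \label{eq:two}
\end{equation}

{\em The Covariance Term:}
Let $\mathcal W$ map $D\in\mathbb R^{N\times M}$ to $\sum_qD_qw_q$.
This is the off-diagonal part of $\sqrt{\lambda/N}\,(DX^\top+XD^\top)$, so $\|\mathcal W\|\le C$ on $\mathcal A$.
On that event, the first part of the sum in~(\ref{eq:two}) is at most
\[
C\sqrt N\sum_q|Aw_q|\le CN^{3/2}\|A\mathcal W\|_\HS\le CN^{3/2}\|A\|_\HS.
\]
By Lemma~\ref{lem:loc}, the integral of its mean over $[0,\lambda_1]$ is $O(N^{5/2})$.

{\em The Third Moment Term:}
Define a symmetric matrix $v_q$ by $\langle v_q,B\rangle=e_i^\top[Y,B]u_q/N$ for all symmetric $B$.
Let $\mathcal V$ map $D$ to $\sum_qD_qv_q$.
Its adjoint is $B\mapsto[Y,B]X/N$, so $\|\mathcal V\|\le C$ on $\mathcal A$.
The tensor $T$ is symmetric and is a function of $Y$.
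So the second part of~(\ref{eq:two}) equals
\[
\lambda^{3/2}N\,\E\sum_{a,b,c}T_{abc}Q_{abc},\qquad
Q=\E\Big[\mathbf 1_{\mathcal A}\sum_q\beta_q\,w_q\otimes v_q\otimes w_q\,\Big|\,Y\Big].
\]
By Lemma~\ref{lem:loc} and the Cauchy--Schwarz inequality, its integral is at most
\begin{equation}
CN^2\Big(\int_0^{\lambda_1}\E\sum_{a,b,c}\pi_{ab}Q_{abc}^2\,d\lambda\Big)^{1/2}. \label{eq:cs}
\end{equation}

Let primes denote the same objects built from a second posterior draw $(X',Z')$.
Then
\begin{equation}
\sum_{a,b,c}\nu_a\sqrt{\nu_b}\,Q_{abc}^2
=\E\Big[\mathbf 1_{\mathcal A}\mathbf 1_{\mathcal A'}\sum_{q,s}\beta_q\beta'_s\,
\langle w_q,\Lambda w'_s\rangle\langle v_q,\Lambda^{1/2}v'_s\rangle\langle w_q,w'_s\rangle\,\Big|\,Y\Big]. \label{eq:rep}
\end{equation}
Apply H\"older's inequality to the sum over $(q,s)$, with exponents $2,4,4$.
\begin{itemize}
\item The first inner products are the entries of $\mathcal W^*\Lambda\mathcal W'$. Their $\ell^2$ norm is at most $C\|\Lambda\|_\HS$.
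\item The second are the entries of $B=\mathcal V^*\Lambda^{1/2}\mathcal V'$. Since $\sum B_{qs}^4\le\tr(BB^*)^2\le C\tr\Lambda^2$, their $\ell^4$ norm is at most $C\|\Lambda\|_\HS^{1/2}$.
\item For $q=(i,k)$ and $s=(i',l)$, the third equals $\lambda\delta_{ii'}R_{kl}+O(1/N)$. The sum of the fourth powers has mean at most $C(N^2\omega(\lambda_1)+1)$.
\end{itemize}
The other half of $\pi_{ab}$ exchanges $\Lambda$ and $\Lambda^{1/2}$ in~(\ref{eq:rep}), and obeys the same bound.

Lemma~\ref{lem:loc} gives $\int_0^{\lambda_1}\E\|\Lambda\|_\HS^2\,d\lambda\le CN^2$.
A further use of H\"older's inequality now shows that
\[
\int_0^{\lambda_1}\E\sum_{a,b,c}\pi_{ab}Q_{abc}^2\,d\lambda\le C(N^2)^{3/4}\big(N^2\omega(\lambda_1)+1\big)^{1/4}.
\]
Thus~(\ref{eq:cs}) is at most $CN^3(\omega(\lambda_1)+N^{-2})^{1/8}$, which completes the proof.\hfill$\blacksquare$

\subsection{When is the Gaussian Limit Not Attained?}

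{\em Theorem~\ref{th:same} Part 1, left inequality:} $\alpha'\lambda_d(\alpha')\le\alpha\lambda_f(\alpha)$ for $\alpha'<\alpha$.

Let $1+\epsilon=\alpha/\alpha'$ and $n=\lfloor\epsilon N\rfloor$.
Enlarge the model by appending an independent $n\times M$ block $\bar X$ to $X$, keeping the factor $\sqrt{\lambda/N}$ in~(\ref{eq:model}).
Let $\Gamma^+$ be the value of $\Gamma$ for the enlarged observation.

\begin{Proposition}\label{prop:break}
If $\limsup\omega(\lambda)>0$, then $\limsup\Gamma^+/N^2>0$.
\end{Proposition}

{\em Discussion of Proposition~\ref{prop:break}:}
The enlarged model has size $N+n$, rank $\alpha'(N+n)+O(1)$ and SNR at most $(1+\epsilon)\lambda$.
One column changes $I(X;Y)$ by $O(N)$, so by~(\ref{eq:gap}) the rounding of the rank is immaterial.
Hence $\lambda>\lambda_f(\alpha)$ implies $\lambda_d(\alpha')\le(1+\epsilon)\lambda$, which completes~(\ref{eq:sandwich}).
That chain of inequalities shows that $\alpha\lambda_d(\alpha)$ is nondecreasing, and that $\lambda_f=\lambda_d$ wherever this function is left-continuous.
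The exceptions are countable.

{\em Proof of Proposition~\ref{prop:break}:}
Pass to a subsequence on which $\omega\ge c$.
We construct a test between the enlarged observation and its rotated version.

Given a symmetric matrix of size $N+n$, draw $X'$ by applying the posterior kernel of~(\ref{eq:model}) to its upper left $N\times N$ block.
Let $B$ be its lower left $n\times N$ block, and set $\Theta=BX'/\sqrt N$.
Let $d_l$ be the $W_2$ distance from the empirical law of the $l$th column of $\Theta$ to the set of centered Gaussian laws.
The statistic $\Xi(\Theta)=(n\sum_ld_l^2)^{1/2}$ is $1$-Lipschitz in the Frobenius norm.
For a large $C_0$ and a small $c_0$, consider the event
\[
\mathcal T=\{\|\Theta\|\le C_0\sqrt N,\ \ \Xi(\Theta)\ge c_0N\}.
\]

{\em The Original Model:}
The norm condition holds with probability tending to one.
Given $X$ and $X'$, the $l$th column of $\Theta$ has IID entries with the law $\sigma_l$ of
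\[
\sqrt\lambda\sum_kR_{kl}x_k+\frac{|X'_l|}{\sqrt N}\,z,
\]
where $x_k\sim P$ and $z\sim G$ are independent.
On $\mathcal A$ we have $\sum_kR_{kl}^2\le C$, so the laws $\sigma_l$ are uniformly sub-Gaussian.
This bound and $\omega\ge c$ also yield a constant $c_1>0$ with the following property.
With probability at least $c_1$, the event $\mathcal A$ holds and at least $c_1M$ indices $l$ satisfy $\max_k|R_{kl}|\ge c_1$.

Some even cumulant $\kappa_d$ of $P$ with $d\ge4$ is nonzero.
Otherwise the difference of two independent samples from $P$ would be both bounded and Gaussian.
For the indices just selected, the $d$th cumulant of $\sigma_l$ has absolute value
\[
|\kappa_d|\lambda^{d/2}\sum_kR_{kl}^d\ge|\kappa_d|\lambda^{d/2}c_1^d.
\]
Uniformly sub-Gaussian laws with this property form a $W_2$-compact set that contains no Gaussian.
So these $\sigma_l$ are uniformly far from all Gaussians.
The empirical laws converge to $\sigma_l$ in mean $W_2$ distance, uniformly in $l$.
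It follows that $\Pr(\mathcal T)\ge c_1/2$ for small $c_0$ and large $N$.

{\em The Rotated Model:}
Its law is unchanged by a Haar rotation $U\in SO(n)$ of the last $n$ coordinates.
This rotation fixes the upper left block and maps $\Theta$ to $U\Theta$.
Fix $\Theta$ with $\|\Theta\|\le C_0\sqrt N$.
Each column of $U\Theta$ is uniform on a sphere, so $\E\,\Xi(U\Theta)^2=o(1)\|\Theta\|_F^2=o(N^2)$.
The map $U\mapsto\Xi(U\Theta)$ is $C_0\sqrt N$-Lipschitz.
Concentration on $SO(n)$ gives $\Pr(\mathcal T)\le e^{-cN^2}$.

By data processing, $\Gamma^+\ge\frac12c_1cN^2-\log2$.\hfill$\blacksquare$

\subsection{Where is the Transition?}

We prove the three claims of Theorem~\ref{th:same} Part 2 in turn.

{\em The Lower Bound $\lambda_f\ge\lambda_c$:}
Let $\lambda<\lambda'<\lambda_c$, and let $l^*$ maximize $|R_{1l}|$.
Reveal $\mathcal O=(Y,X_{-1},X',l^*)$ to the receiver.
As with the path delays in~\cite{ptn}, the index $l^*$ is worth at most its entropy.
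Thus $I(X_1;\mathcal O)\le I(X_1;Y|X_{-1})+\log M=\lambda N/4+o(N)$.

Now add a rank-one observation of $X_1$ at SNR $\lambda'-\lambda$, with fresh noise.
The total information is at least that of the rank-one model at $\lambda'$.
The increase is at most half the conditional variance of the new signal.
Hence
\[
\frac{\lambda'N}4\le\frac{\lambda N}4+\frac{\lambda'-\lambda}{4N}\Big(\E|X_1|^4-\E\big\|\E[X_1X_1^\top|\mathcal O]\big\|_F^2\Big)+o(N).
\]
Since $\E|X_1|^4=N^2+O(N)$, we get $\E\|\E[X_1X_1^\top|\mathcal O]\|_F^2=o(N^2)$.
The vector $X'_{l^*}$ is a function of $\mathcal O$ with norm at most $K\sqrt N$, so $\E\max_lR_{1l}^2\to0$.
Finally, $\sum_lR_{1l}^2\le K^2\|X'\|^2/N$, and~(\ref{eq:norms}) gives $\omega=\E\sum_lR_{1l}^4\to0$.

{\em The Limit $\alpha\to0$:}
Fix $\lambda>\lambda_c$.
We first check that $F_P(\lambda)>F_G(\lambda)$.
For $\lambda\le1$ this holds because $F_G(\lambda)=0$.
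For $\lambda>1$ the Gaussian supremum is attained at $r=\lambda-1>0$.
There $\psi_P(r)>\psi_G(r)$, since $\sqrt r\,x+z$ is not Gaussian.
So $i_P(\lambda)<i_G(\lambda)$.

Theorem~\ref{th:sub} for the prior $G$ implies $j(\alpha,\lambda)\to i_G(\lambda)$ as $\alpha\to0$, because otherwise a diagonal sequence with $M/N\to0$ would violate it.
By~(\ref{eq:genie}), $\limsup I_P\le i_P(\lambda)$ for every $\alpha$.
Hence $\lambda_d(\alpha)\le\lambda$ for all small $\alpha$.
Together with $\lambda_c\le\lambda_f\le\lambda_d$, this proves the claim.

{\em Finite Alphabets:}
Here $I_P$ is at most the entropy of $P$.
For the Gaussian prior, reveal the first $\lfloor N/2\rfloor$ rows $X_{\rm top}$ of $X$.
Each other row then passes through a linear Gaussian channel, so
\[
I_G\ge\frac1{4M}\,\E\log\det\Big(I+\frac\lambda NX_{\rm top}^\top X_{\rm top}\Big).
\]
By the Marchenko--Pastur law, $j(\alpha,\lambda)\to\infty$ as $\lambda\to\infty$.
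Thus $\lambda_d(\alpha)<\infty$, and Theorems~\ref{th:lin} and~\ref{th:same} are proved.\hfill$\blacksquare$

\section{Conclusion}

The growth of the rank decides whether the columns of a factored matrix interfere.
At sub-linear rank, the interference is described by too few gains to affect the information per column.
At linear rank it matters, but it depends on the prior only through the variance until the columns can be estimated.
Beyond that point the data reveal the coordinate basis, and spectral estimators are no longer optimal.

Parts of the picture proposed in~\cite{bcko} remain unproved.
We have not computed $\lambda_d(\alpha)$ at a fixed positive $\alpha$, nor removed the countable set of exceptions in Theorem~\ref{th:same}.
Above the threshold we have not shown that $I_P$ converges, which is why the converse is stated with a lower limit.
The order of the transition and the computational cost of factorization are not addressed here.

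\appendix

{\em Proof of Lemma~\ref{lem:stein}:}
Let $g(t)=\E f(tw+Z)$.
By Gaussian integration by parts, the left side of the lemma is $\E[g'(x)-xg(x)]$.
This vanishes when $g$ is affine.
Taylor's formula about $-K$ therefore turns it into $\int_{-K}^Kk(t)g''(t)\,dt$, where
\[
k(t)=\E\big[(1-x(x-t))\mathbf 1_{x>t}\big]=-\E\big[(1-x(x-t))\mathbf 1_{x\le t}\big].
\]
Thus $|k(t)|\le(1+2K^2)\min\{\Pr(x>t),\Pr(x\le t)\}$.
Since $g''(t)=\E[\partial_w^2f(Z)\,e^{t\langle Z,w\rangle-t^2|w|^2/2}]$, the identity holds with
\[
b(s)=\frac{\int_{-K}^Kk(t)\,e^{ts-t^2|w|^2/2}\,dt}{\E\,e^{xs-x^2|w|^2/2}}.
\]
For $s\ge0$ we have $\Pr(x>t)e^{ts}\le\E e^{xs}$, and for $s<0$ we have $\Pr(x\le t)e^{ts}\le\E e^{xs}$.
The bound on $b$ follows.\hfill$\blacksquare$

{\em Proof of Lemma~\ref{lem:loc}:}
Observe the process $\lambda XX^\top/\sqrt N+B_\lambda$, where $B$ is a standard Brownian motion.
At time $\lambda$ this is equivalent to observing $Y$.
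The signal is bounded, and its posterior covariance satisfies the stochastic localization equation~\cite{eld}
\[
dA=T(\cdot,\cdot,d\tilde B)-A^2\,d\lambda,
\]
where $\tilde B$ is the innovation Brownian motion.
At time zero, $\tr A(0)=\frac12M(N-2+\E x^4)\le CN^2$.
Taking traces gives $\int_0^\infty\E\|A\|_\HS^2\,d\lambda\le\tr A(0)$.

Let $\Phi(A)=\tr(\sqrt{I+A}-I)$, so that $0\le\Phi(A)\le\frac12\tr A$.
Its gradient $\frac12\Lambda^{-1/2}$ is positive definite.
Its second derivative in a direction $H$ is given by divided differences:
\[
\frac12\sum_{a,b}\frac{\nu_a^{-1/2}-\nu_b^{-1/2}}{\nu_a-\nu_b}\,H_{ab}^2=-\frac12\sum_{a,b}\frac{H_{ab}^2}{\pi_{ab}}.
\]
It\^o's formula yields $\frac d{d\lambda}\E\,\Phi(A)\le-\frac14\E\sum_{a,b,c}T_{abc}^2/\pi_{ab}$.
The integral of $\E\sum T_{abc}^2/\pi_{ab}$ is therefore at most $2\tr A(0)$.\hfill$\blacksquare$

\end{document}
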